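\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Att}{\mathsf{Att}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sO}{\mathsf O^{\rm clp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}

\title{Realization of Priestley spaces\\ by recurrent dynamics on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
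The recurrent components of a dynamical system on a compact space form a Priestley space, which is dual to the lattice of attractors. We study which Priestley spaces occur on a given closed connected manifold. Every metrizable Priestley space with a least and a greatest element is realized by a smooth flow if the dimension is at least four, and by a diffeomorphism if it is at least three. Both bounds are optimal. For general Priestley spaces no Borel criterion exists: in every dimension at least three the attractor lattices form a complete analytic set.
\end{abstract}

\tableofcontents

\section{Introduction}

Conley's decomposition theorem splits a dynamical system $\varphi$ on a compact space into recurrent components and orbits that run between them, \cite{Conley}. The components form an ordered topological space $\RC(\varphi)$. Its finite approximations are the Morse representations, and these are governed by the distributive lattice of attractors $\Att(\varphi)$, cf.\ \cite{KMV1,KMV3}.

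Kalies and Vandervorst \cite{KV} proved that $\RC(\varphi)$ is the Priestley dual of $\Att(\varphi)$. This identifies the kind of object that describes global dynamics, but not which objects of this kind occur. The present paper concerns that inverse problem. Given a closed manifold $M$, which Priestley spaces, or equivalently which distributive lattices, come from dynamics on $M$? An evident condition is that the space be metrizable, i.e.\ that the lattice be countable.

We call a Priestley space \emph{bounded} if it has a least and a greatest element. For $\RC(\varphi)$ this means that there is exactly one quasi-attractor and one quasi-repeller. Every Priestley space becomes bounded after two points are adjoined. For bounded spaces the evident condition is the only one, provided the dimension is large enough.

\medskip\noindent{\bf Theorem A.} (Thm.\ \ref{thm:flows} and Thm.\ \ref{thm:diffeos})
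{\em Let $M$ be a closed connected smooth manifold and let $P$ be a bounded metrizable Priestley space. If $\dim M\ge4$, then $P\cong\RC(\varphi)$ for a $C^\infty$ flow $\varphi$ on $M$. If $\dim M\ge 3$, then $P\cong \RC(f)$ for a $C^\infty$ diffeomorphism $f$ of $M$.}
\medskip

In particular, every countable bounded distributive lattice is an interval in the attractor lattice of a smooth flow on $S^4$. Neither dimension can be lowered, even if smoothness is dropped and the manifold may be chosen freely.

\medskip\noindent{\bf Theorem B.} (Thm.\ \ref{thm:three})
{\em There is a countable bounded Priestley space $P_*$ that is realized by no continuous flow on a closed manifold of dimension at most three, and by no homeomorphism of a closed manifold of dimension at most two. Every finite sublattice of its dual lattice is the attractor lattice of a $C^\infty$ flow on every closed connected three-manifold.}
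\medskip

Thus the ordered space of recurrent components can force the phase space to have dimension at least four, although no single one of its finite approximations does.

For spaces that are not bounded there are further obstructions, and one may hope to list them. Our main result says that this cannot be done. The countably infinite bounded distributive lattices, taken with underlying set $\N$, form a Polish space $\mathcal L$.

\medskip\noindent{\bf Theorem C.} (Thm.\ \ref{thm:analytic})
{\em Let $M$ be a closed connected smooth manifold with $\dim M\ge3$. The lattices in $\mathcal L$ that are isomorphic to the attractor lattice of a $C^\infty$ flow on $M$ form a complete analytic set. In particular this set is not Borel. The same holds for continuous flows, for homeomorphisms and for $C^\infty$ diffeomorphisms.}
\medskip

Consequently the attractor lattices on $M$ are not characterized by a set of first-order axioms, by a sentence of $L_{\omega_1\omega}$, or by a list of forbidden finite sublattices. No condition obtained by countably many quantifications over elements and finite sublattices will do. The definition itself, which asks for the existence of a system, already has the least possible descriptive complexity.

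The finite form of the inverse problem goes back to Smale \cite[Problem 6.6]{Smale}, who asked which orders occur on the basic sets of a hyperbolic system. Iakovoglou \cite{Iak} showed that every finite poset occurs for an $\Omega$-stable diffeomorphism of some surface, and for an Anosov flow on some three-manifold. Theorem B shows that these dimensions no longer suffice for infinite orders. For infinite orders the closest work is that of Cintioli, Della Corte and Farotti \cite{CDF}, who realize all countable successor ordinals by interval maps and exclude dense linear orders. Theorem C is in the spirit of the anti-classification results for conjugacy, cf.\ \cite{FG}, but it concerns the range of an invariant and not an equivalence relation.

Two ideas in the proofs come from elsewhere. Theorem B uses Sinden's observation \cite{Sinden} that a subdivided nonplanar graph is not an intersection graph of connected planar sets. Theorem C uses Becker's coding of trees by continua built from $\sin(1/x)$-curves, cf.\ \cite{Becker,Kechris}. What has to be supplied is a way for an abstract order to enforce such geometry. In Section \ref{sec:three} Alexander duality forces almost all of certain stable sets to be connected. In Section \ref{sec:continua} we attach to a planar continuum $Y$ a Priestley space $P(Y)$ such that every realization of $P(Y)$ produces paths in $Y$, while a suitable path in $Y$ produces a smooth realization.

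\section{Attractors and connecting orbits}

A \emph{system} $\varphi$ is a continuous action of $\R$ (a flow) or of $\Z$ (a homeomorphism) on a compact metric space $X$. Smooth means $C^\infty$.

\subsection{Attractors and recurrent components}

A set $U$ is an attracting neighborhood if $\varphi^t(\cl U)\subset\Int U$ for all large $t$. In that case $A=\omega(U)$ is an attractor, with dual repeller $A^*=\{x\mid\omega(x)\cap A=\varnothing\}$. The attractors form a countable bounded distributive lattice $\Att(\varphi)$. The recurrent set is $\sR(\varphi)=\bigcap_A(A\cup A^*)$. Its points are grouped into recurrent components according to the attractors that contain them, and $\xi\le\xi'$ if every attractor containing $\xi'$ contains $\xi$. The set $\RC(\varphi)$ of components carries the quotient topology.

A \emph{Priestley space} is a compact ordered space $P$ in which $\xi\not\le\eta$ implies that some clopen up-set contains $\xi$ but not $\eta$. It is determined by its lattice $\sO(P)$ of clopen down-sets. Open up-sets are unions, and closed up-sets are intersections, of clopen up-sets, cf.\ \cite{DP}.

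\begin{theorem}[{\cite[Thm.\ A]{KV}}]\label{thm:KV}
$\RC(\varphi)$ is a Priestley space, and $A\mapsto\{\xi\mid\xi\subset A\}$ is an isomorphism $\Att(\varphi)\cong\sO(\RC(\varphi))$.
\end{theorem}

We say that $\varphi$ \emph{realizes} $P$ if $\RC(\varphi)\cong P$, or equivalently $\Att(\varphi)\cong\sO(P)$. We use the following standard facts, cf.\ \cite[Ch.\ II]{Conley}, \cite{Akin}.
\begin{description}
\item[(F1)] Two disjoint compact invariant sets $A,R$ form an attractor-repeller pair if and only if $\alpha(x)\subset R$ and $\omega(x)\subset A$ for all $x\notin A\cup R$.
\item[(F2)] Limit sets are internally chain transitive. Hence a limit set lies in $A$ or in $A^*$ for every attractor $A$ of a subsystem containing it. In particular there are components $\xi_+(x)\le\xi_-(x)$ with $\omega(x)\subset\xi_+(x)$ and $\alpha(x)\subset\xi_-(x)$.
\item[(F3)] There is a continuous function that is constant on each component and strictly decreasing along orbits outside $\sR(\varphi)$. For every attractor $A$ there is a continuous $\ell\colon X\to[0,1]$ with $\ell^{-1}(0)=A$ and $\ell^{-1}(1)=A^*$ that is strictly decreasing along all other orbits. The components of a flow are connected.
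\item[(F4)] The lattice $\Att(\varphi)$ is unchanged if a homeomorphism is replaced by its suspension flow, or if $X$ is multiplied by a circle with trivial dynamics.
\end{description}
For a clopen down-set $D$ the corresponding attractor and its basin are
\begin{equation}\label{eq:AB}
A_D=\{x\mid\xi_-(x)\in D\},\qquad B_D=\{x\mid\xi_+(x)\in D\}.
\end{equation}
The first set is closed and the second is open.

\subsection{Lyapunov functions}

Let $F\subset X$ be compact and invariant. A \emph{Lyapunov function relative to $F$} is a continuous $\ell\colon X\to\R$ that is nonincreasing along all orbits and strictly decreasing along orbits outside $F$. If one exists, then all limit sets lie in $F$. The next lemma computes the attractor lattice in all our constructions.

\begin{lemma}\label{lem:restrict}
Suppose $\ell$ is a Lyapunov function relative to $F$. Then $A\mapsto A\cap F$ is an isomorphism from $\Att(\varphi)$ onto the lattice of those $A_0\in\Att(\varphi|_F)$ that satisfy
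\begin{equation}\label{eq:closed}
\alpha(x)\subset A_0\ \Longrightarrow\ \omega(x)\subset A_0\qquad\text{for all }x\notin F .
\end{equation}
\end{lemma}

\begin{proof}
If $A\in\Att(\varphi)$, then $A\cap F$ is an attractor of $\varphi|_F$ satisfying \eqref{eq:closed}, and $A=\{x\mid\alpha(x)\subset A\cap F\}$. It remains to prove surjectivity.

Let $A_0$ satisfy \eqref{eq:closed} and let $R_0$ be its dual repeller in $F$. Put $A=\{x\mid\alpha(x)\subset A_0\}$ and $R=\{x\mid\omega(x)\subset R_0\}$. These sets are invariant and disjoint, and $A\cap F=A_0$. By (F2) every other orbit runs from $R_0$ to $A_0$. By (F1) it suffices to show that $A$ and $R$ are closed, and by time reversal it suffices to treat $A$.

Suppose that $\cl A$ meets $R_0$, and choose $z\in\cl A\cap R_0$ with $\ell(z)$ maximal. Let $N$ be a compact neighborhood of $R_0$ in $X$ that is disjoint from $A_0$, and let $x_k\in A$ converge to $z$. Let $t_k\ge0$ be the first time with $x_k'=\varphi^{-t_k}(x_k)\notin\Int N$. Since the orbit of $z$ lies in $\Int N$, we have $t_k\to\infty$.

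Let $x'$ be an accumulation point of the $x'_k$. Then $x'\in\cl A\setminus\Int N$, $\ell(x')\ge\ell(z)$, and $\varphi^t(x')\in N$ for all $t>0$. Hence $\omega(x')\subset R_0$. It follows that $x'\notin F$, for otherwise $x'\in R_0\subset \Int N$. By \eqref{eq:closed}, $\alpha(x')\subset R_0\cap\cl A$. On this set $\ell>\ell(x')\ge\ell(z)$, which contradicts the choice of $z$.

Therefore $\cl A\cap R_0=\varnothing$. Every point of the invariant set $\cl A$ then has its alpha-limit set in $A_0$, so $A$ is closed.
\end{proof}

\begin{corollary}\label{cor:fixed}
Suppose in addition that $F$ consists of fixed points, and that $\lambda\colon F\to P$ is a continuous surjection with connected fibers onto a Priestley space. If the order of $P$ is the reflexive and transitive closure of the pairs $\bigl(\lambda(\omega(x)),\lambda(\alpha(x))\bigr)$, $x\notin F$, then $\varphi$ realizes $P$.
\end{corollary}

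\begin{proof}
The attractors of $\varphi|_F$ are the clopen subsets of $F$, and these are the preimages of the clopen subsets of $P$. By (F2) each limit set lies in one fiber. Condition \eqref{eq:closed} selects the down-sets.
\end{proof}

If the corollary applies to a flow, then it also applies to its time-one map.

\section{Realization of bounded Priestley spaces}

In this section $M$ is a closed connected smooth manifold and $P$ is a metrizable Priestley space with least element $\bot$ and greatest element $\top$. A one-point space is realized by the identity, so we assume $\bot\ne\top$.

\subsection{Flows}

Enumerate the nonempty proper clopen down-sets as $D_1,D_2,\dots$, with repetitions if necessary, and put $h(\xi)=\sum_{k:\,\xi\notin D_k}2\cdot3^{-k}$. The map $h\colon P\to[0,1]$ is continuous, injective and order-preserving, with $h(\bot)=0$ and $h(\top)=1$.

\begin{lemma}\label{lem:shadow}
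Let $M=M_0\cup(S\times[0,1])\cup M_1$, where $S$ is a closed connected hypersurface and $M_0,M_1$ are compact connected submanifolds with boundaries $S\times\{0\}$ and $S\times\{1\}$. Let $K_\xi\subset S$, $\xi\in P$, be continua such that
\begin{description}
\item[(i)] $\bigcup_\xi K_\xi\times\{\xi\}$ is compact;
\item[(ii)] $K_\xi\cap K_\eta\ne\varnothing$ if and only if $\xi$ and $\eta$ are comparable;
\item[(iii)] no point lies in three of the $K_\xi$.
\end{description}
Then $P$ is realized by a smooth flow on $M$, and by its time-one map.
\end{lemma}

\begin{proof}
The set $F=M_0\cup M_1\cup\bigcup_\xi K_\xi\times\{h(\xi)\}$ is compact. Let $t$ be the coordinate on $[0,1]$. By Lemma \ref{lem:slow} there is a smooth vector field $-\rho\,\partial_t$, $\rho\ge0$, that vanishes exactly on $F$. Let $\ell$ be equal to $t$ on $S\times[0,1]$, to $0$ on $M_0$ and to $1$ on $M_1$. It is a Lyapunov function relative to $F$, and $\lambda=h^{-1}\circ\ell\colon F\to P$ is a continuous surjection with connected fibers.

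A nonconstant orbit is a vertical segment between two consecutive points of $F$. By (ii) its ends belong to comparable elements of $P$. Since $h$ preserves order, the upper end belongs to the larger one. Conversely, if $\xi<\eta$, then by (iii) the vertical line through a point of $K_\xi\cap K_\eta$ contains an orbit from $\lambda^{-1}(\eta)$ to $\lambda^{-1}(\xi)$. Apply Corollary \ref{cor:fixed}.
\end{proof}

\begin{theorem}\label{thm:flows}
If $\dim M\ge4$, then $P$ is realized by a smooth flow on $M$. If $P$ is finite, then $\dim M\ge3$ suffices.
\end{theorem}

\begin{proof}
Let $\dim M\ge4$. Let $M_0$ be a ball and embed $\R^3$ in its boundary sphere $S$. Put $v(\xi)=(h(\xi),h(\xi)^2,h(\xi)^3)\in\R^3$ and
\[
K_\xi=\bigl\{(1-s)v(\xi)+s\,v(\xi')\ \big|\ \xi'\text{ comparable with }\xi,\ 0\le s\le\tfrac12\bigr\}.
\]
These are continua, and (i) holds because comparability is a closed relation. Any four distinct points of the curve $(t,t^2,t^3)$ are affinely independent. Hence a point of $K_\xi$ determines the measure $(1-s)\delta_\xi+s\delta_{\xi'}$, which gives mass at least $\frac12$ to $\xi$. If the point also lies in $K_\eta$ with $\eta\ne\xi$, then $s=\frac12$ and $\xi'=\eta$. Conversely, the midpoint of $v(\xi)$ and $v(\eta)$ lies in $K_\xi\cap K_\eta$ whenever $\xi,\eta$ are comparable. This proves (ii) and (iii).

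Let $P$ be finite and $\dim M=3$. Embed the comparability graph of $P$ in a closed orientable surface $S$, and embed $S$ in $M$ as the boundary of a handlebody $M_0$. Take for $K_\xi$ the union of the closed half-edges at $\xi$.
\end{proof}

\begin{remark}
Suppose that $P$ has a least element, but possibly no greatest. Adjoin an isolated greatest element and take $M=S^n$, $n\ge4$. The complement of $M_1$ is diffeomorphic to $\R^n$, and it is the basin of the attractor that belongs to $P$. Hence $P$ is realized on the global attractor of a smooth dissipative flow on $\R^n$.
\end{remark}

\subsection{Subshifts and diffeomorphisms}

In discrete time recurrent components need not be connected, which saves one dimension. Let $o_\pm$ be the constant sequences with symbol $\pm$ in the full shift $\{0,1,-,+\}^\Z$.

\begin{proposition}\label{prop:subshift}
$P$ is realized by a subshift $X\subset\{0,1,-,+\}^\Z$ in which $o_-$ lies in the least and $o_+$ in the greatest component.
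\end{proposition}

\begin{proof}
Choose a topological embedding $a\colon P\to(0,1)\setminus\mathbb Q$. Let $X_\xi$ consist of the sequences in $\{0,1\}^\Z$ in which the number of ones in every block of length $m$ differs from $m\,a(\xi)$ by at most one. This is the Sturmian subshift of slope $a(\xi)$, which is nonempty and minimal, \cite{MH}.

Let $P'=P\sqcup\{-,+\}$ and $X_\pm=\{o_\pm\}$. The $X_\xi$, $\xi\in P'$, are pairwise disjoint, and $\bigcup_\xi X_\xi\times\{\xi\}$ is compact. Let $\pi\colon P'\to P$ be the identity on $P$, with $\pi(-)=\bot$ and $\pi(+)=\top$.

A \emph{splice of type} $(\xi,\eta)$ is a sequence that agrees with an element of $X_\eta$ to the left of some position, and with an element of $X_\xi$ from that position on. Its limit sets are $\alpha=X_\eta$ and $\omega=X_\xi$, so it has only one type. Suppose that splices of types $(\xi_k,\eta_k)\to(\xi,\eta)$ converge. The limit has type $(\xi,\eta)$ if the positions stay bounded. Otherwise it lies in $X_\xi$ or $X_\eta$, and has type $(\xi,\xi)$ or $(\eta,\eta)$.

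Let $X$ be the set of splices with $\pi(\xi)\le\pi(\eta)$. For $D\in\sO(P)$ let $A(D)\subset X$ be given by $\pi(\eta)\in D$, and let $R(D)\subset X$ be given by $\pi(\xi)\notin D$. By the above, these three sets are compact and invariant. The sets $A(D)$ and $R(D)$ are disjoint, and by (F1) $A(D)$ is an attractor.

Conversely, let $A$ be an attractor of $X$. Each $X_\xi$ lies in $A$ or in $A^*$, and both alternatives are closed conditions on $\xi$. If $X_\eta\subset A$ and $\pi(\xi)\le\pi(\eta)$, then a splice of type $(\xi,\eta)$ shows that $X_\xi\subset A$. Hence $\{\xi\mid X_\xi\subset A\}=\pi^{-1}(D)$ for some $D\in\sO(P)$, and $A=A(D)$. Thus $\Att(X)\cong\sO(P)$. The point $o_-$ lies in every nonempty attractor, and $o_+$ lies only in $X$.
\end{proof}

\begin{theorem}\label{thm:diffeos}
If $\dim M\ge3$, then $P$ is realized by a smooth diffeomorphism of $M$.
\end{theorem}

\begin{proof}
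For $\dim M\ge4$ take the time-one map of the flow in Theorem \ref{thm:flows}. Let $\dim M=3$ and write $M=M_0\cup(S^2\times[-1,1])\cup M_1$, with $M_0$ a ball.

Let $g$ be an orientation-preserving diffeomorphism of $S^2$ with a horseshoe on four symbols, and regard the subshift $X$ of Proposition \ref{prop:subshift} as an invariant subset of the horseshoe. By Smale's theorem on $\mathrm{Diff}(S^2)$, \cite{Smale2}, there is a smooth family of diffeomorphisms $g_t$, $t\in[-1,1]$, with $g_0=g$ and $g_t=\mathrm{id}$ near $t=\pm1$, such that $g_t$ fixes $o_-$ for $t\le0$ and $o_+$ for $t\ge0$. Extend $G(p,t)=(g_t(p),t)$ to $M$ by the identity. Put
\[
C_-=M_0\cup(\{o_-\}\times[-1,0]),\qquad C_+=M_1\cup(\{o_+\}\times[0,1]),
\]
and $F=C_-\cup(X\times\{0\})\cup C_+$. Let $H$ be the time-one map of a smooth field $-\rho\,\partial_t$, $\rho\ge0$, that vanishes exactly on $F$, and let $f=G\circ H$.

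The set $F$ is invariant. The coordinate $t$, extended by constants over $M_0$ and $M_1$, is a Lyapunov function relative to $F$. The system $f|_F$ is the subshift $X$ with two continua $C_\pm$ of fixed points attached at $o_\pm$. By (F1), $\Att(f|_F)\cong\Att(X)$. Every nonempty attractor of $f|_F$ contains $C_-$, and no proper attractor meets $C_+$.

If $x\notin F$, then $t$ is larger on $\alpha(x)$ than on $\omega(x)$. So either $\omega(x)\subset C_-$ or $\alpha(x)\subset C_+$. In both cases \eqref{eq:closed} holds for every attractor of $f|_F$, and Lemma \ref{lem:restrict} gives $\Att(f)\cong\sO(P)$.
\end{proof}

\section{An obstruction in dimension three}\label{sec:three}

Let $G_1,G_2,\dots$ be disjoint copies of the complete bipartite graph $K_{3,3}$. Take a point $a_v$ for each of their vertices $v$, and a point $b_e$ for each of their edges $e$. Let $P_a=\{a_v\}\cup\{a_\infty\}$ and $P_b=\{b_e\}\cup\{b_\infty\}$ be the one-point compactifications, and put
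\[
P_*=\{\bot\}\sqcup P_a\sqcup P_b\sqcup\{\top\}.
\]
Here $\bot$ is least and $\top$ is greatest. The only other strict relations are $a_v<b_e$ for $v\in e$, and $a_\infty<b_\infty$. Each principal down-set is an intersection of clopen down-sets: it is clopen itself, or it is approximated by discarding the points of finitely many $G_j$ from $\{\bot\}\cup P_a$ or from $P_*\setminus\{\top\}$. So $P_*$ is a Priestley space.

\begin{theorem}\label{thm:three}
$P_*$ is realized by no flow on a closed manifold of dimension at most three, and by no homeomorphism of a closed manifold of dimension at most two. Every finite sublattice of $\sO(P_*)$ containing $0$ and $1$ is the attractor lattice of a smooth flow on every closed connected three-manifold.
\end{theorem}

Suppose that a flow $\varphi$ on a closed topological three-manifold realizes $P_*$. Let $D=\{\bot\}\cup P_a$, and let $\ell$ be a function for the attractor $A_D$ as in (F3). The level set $\Sigma=\ell^{-1}(\frac12)$ is a compact cross-section of the flow outside $A_D\cup A_D^*$. Such a level set of a continuous flow on a three-manifold is a closed surface, possibly disconnected, \cite{CO}. Define
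\[
S_v=\{x\in\Sigma\mid\xi_+(x)=a_v\},\qquad U_e=\{x\in\Sigma\mid\xi_-(x)=b_e\}.
\]
The $S_v$ are pairwise disjoint, and so are the $U_e$. They are compact, since $S_v=\Sigma\setminus B_{D\setminus\{a_v\}}$ and $U_e=\Sigma\cap A_{D\cup\{b_e\}}$.

\begin{lemma}\label{lem:meet}
$S_v\cap U_e\neq\varnothing$ if and only if $v\in e$.
\end{lemma}

\begin{proof}
A common point gives $a_v\le b_e$, so $v\in e$. Conversely, let $e=\{v,w\}$ and suppose that no orbit runs from $b_e$ to $a_v$. The union of the components $\bot$, $a_w$ and $b_e$ is clopen and invariant in $F=\sR(\varphi)$, and it satisfies \eqref{eq:closed}. By (F3) and Lemma \ref{lem:restrict} some attractor contains $b_e$ but not $a_v$, contrary to $a_v<b_e$. So a connecting orbit exists, and it crosses $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:connected}
All but finitely many of the sets $S_v$ and $U_e$ are connected.
\end{lemma}

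\begin{proof}
We use $\Z/2$ coefficients, singular homology and \v Cech cohomology.

Let $O$ be an open, forward invariant neighborhood of an attractor, contained in its basin. Then $H_*(O)$ is finite-dimensional, cf.\ \cite{GS}. Indeed, the flow moves every cycle, within $O$, into a fixed compact polyhedral neighborhood of the attractor.

Put $N=\{\ell\le\frac12\}$, $N^\circ=\{\ell<\frac12\}$ and $Z=N\setminus B_{\{\bot\}}$. The preceding observation applies to $N^\circ$ and to $N^\circ\setminus Z=N^\circ\cap B_{\{\bot\}}$. By Alexander duality for closed subsets of a manifold, \cite[VIII.7]{Dold}, the space
\[
\check H^1_c(Z\setminus\Sigma)\cong H_2(N^\circ,N^\circ\setminus Z)
\]
is therefore finite-dimensional.

The sets $Z_v=\{x\in N\mid\xi_+(x)=a_v\}$ are pairwise disjoint. They are clopen in $Z$, because
\[
Z_v=Z\cap B_{\{\bot,a_v\}}=Z\setminus B_{D\setminus\{a_v\}}.
\]
Hence $\check H^1(Z_v,S_v)=\check H^1_c(Z_v\setminus\Sigma)$ vanishes for all but finitely many $v$. Moreover $Z_v$ is connected. It contains the continuum $a_v$, and with each point it contains the closure of its forward orbit, which meets $a_v$. The exact sequence
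\[
\check H^0(Z_v)\longrightarrow\check H^0(S_v)\longrightarrow\check H^1(Z_v,S_v)
\]
now shows that $S_v$ is connected for all but finitely many $v$. Time reversal gives the statement for the $U_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By (F4) it suffices to exclude the flow $\varphi$ above. Choose more than $\dim H_1(\Sigma;\Z/2)$ graphs $G_j$ for which all $S_v$ and $U_e$ are connected. For the vertices and edges of these graphs choose neighborhoods $S'_v\supset S_v$ and $U'_e\supset U_e$ in $\Sigma$ such that disjoint sets have disjoint neighborhoods. Take the $S'_v$ to be compact connected subsurfaces, and the $U'_e$ open and connected.

By Lemma \ref{lem:meet}, for $e=\{v,w\}$ there is an arc in $U'_e$ from $S'_v$ to $S'_w$ whose interior misses all $S'_u$. These arcs are pairwise disjoint. Joining their endpoints by a tripod inside each $S'_v$ embeds the chosen graphs disjointly in $\Sigma$. A regular neighborhood of a nonplanar graph is a nonplanar surface, so its mod $2$ intersection form is nonzero. Disjoint neighborhoods therefore give independent classes in $H_1(\Sigma;\Z/2)$. This contradicts the number of graphs chosen.

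The dual of a finite sublattice of $\sO(P_*)$ is an order-preserving image of $P_*$. It is thus a bounded finite poset, and Theorem \ref{thm:flows} applies.
\end{proof}

\section{Priestley spaces of planar continua}\label{sec:continua}

\subsection{The space $P(Y)$}

Let $C\subset[0,1]$ be the middle-thirds Cantor set. Let $\theta_1\colon\R\to[0,1]$ be the Cantor function, extended by constants. It collapses the closure of each gap of $C$ to a dyadic rational, and a non-dyadic point has a single preimage.

Let $Q_1$ consist of $C$ and the midpoints of its gaps. The only strict relations in $Q_1$ are that each midpoint lies above the two endpoints of its gap. This is a Priestley space: for every midpoint $m$, the parts of $Q_1$ in $\{m\}$, $(-\infty,m]$ and $[m,\infty)$ are clopen up-sets, and these suffice for separation. Put
\[
Q=Q_1\times Q_1\subset\R^2,\qquad\theta=\theta_1\times\theta_1\colon\R^2\to[0,1]^2 .
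\]
With the product order $Q$ is a Priestley space. The map $\theta$ takes equal values at comparable points, and every point of $Q$ lies above a point of $C\times C$.

Fix distinct points $r_1,r_2,\dots\in(0,1)^2$ with dyadic coordinates that converge to $r_\infty=(\frac13,\frac13)$. Let $q_k$ be the center of the rectangle $\theta^{-1}(r_k)$, and let $q_\infty$ be the only point of $\theta^{-1}(r_\infty)$. All of these are maximal in $Q$. The $q_k$ with $k<\infty$ are isolated and converge to $q_\infty$.

\begin{definition}\label{def:PY}
Let $Y\subset(0,1)^2$ be a continuum that contains all $r_k$, and let $Q_Y=Q\cap\theta^{-1}(Y)$. As a topological space,
\[
P(Y)=Q\ \sqcup\ \{b,c,s,z\}\ \sqcup\ \{y_k\mid1\le k\le\infty\},
\]
where $y_k\to y_\infty$. Its order is generated by the order of $Q$ and the relations
\[
b<q\ \ (q\in Q),\qquad b,c<s<z<q\ \ (q\in Q_Y),\qquad c<y_k<q_k\ \ (1\le k\le\infty).
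\]
\end{definition}

Note that $Q_Y$ is a closed up-set of $Q$ that contains all $q_k$, and that the topology of $P(Y)$ does not depend on $Y$.

\begin{lemma}
$P(Y)$ is a metrizable Priestley space.
\end{lemma}

\begin{proof}
We must show that each principal up-set ${\uparrow}\xi$ is an intersection of clopen up-sets. For $\xi\in Q$ this holds in the clopen up-set $Q$. For finite $k$ the set ${\uparrow}y_k=\{y_k,q_k\}$ is clopen. For $y_\infty$ use the sets $U\cup\{y_k\mid q_k\in U\}$, where $U\ni q_\infty$ is a clopen up-set of $Q$. For $\xi\in\{b,c,s,z\}$ use the sets $({\uparrow}\xi\setminus Q)\cup U$, where $U$ is a clopen up-set of $Q$ containing the closed up-set ${\uparrow}\xi\cap Q$.
\end{proof}

\subsection{From systems to paths}

\begin{proposition}\label{prop:paths}
If $P(Y)$ is realized by a flow or a homeomorphism on a locally connected compact metric space, then two distinct points $r_k,r_l$, with $k,l<\infty$, are joined by a path in $Y$.
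\end{proposition}

\begin{proof}
Suspension preserves local connectedness, so by (F4) we may assume that the system is a flow $\varphi$ on $X$. The set $D=\{c\}\cup\{y_k\mid k\le\infty\}$ is a clopen down-set, and $U=Q\cup\{y_k\mid k\le\infty\}$ is a clopen up-set. By \eqref{eq:AB} the set
\[
O=\{x\in X\mid\xi_+(x)\in D,\ \xi_-(x)\in U\}
\]
is open, and it contains all components $y_k$.

Extend $\theta$ from $Q$ to $U$ by $\theta(y_k)=r_k$. The extension is continuous and takes equal values at comparable points. Define $\Theta(x)=\theta(\xi_-(x))$ for $x\in O$.

The map $\Theta$ is continuous. Indeed, if $V\subset\R^2$ is open, then $\{\xi\in U\mid\theta(\xi)\in V\}$ is an open up-set, hence a union of clopen up-sets $U'$. Each set $\{x\mid\xi_-(x)\in U'\}$ is open by \eqref{eq:AB}.

The map $\Theta$ takes values in $Y$. Indeed, $\xi_-(x)\ge\xi_+(x)\ge c$, and the elements of $U$ above $c$ are the $y_k$ and the points of $Q_Y$.

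Choose a point $x_k$ in each component $y_k$. A subsequence converges to a point $x_\infty\in\sR(\varphi)$, which must lie in $y_\infty\subset O$. A locally connected compact metric space is locally path connected. Hence some $x_k$ and $x_l$ with $k\ne l$ are joined by a path in $O$. Its image under $\Theta$ joins $r_k$ to $r_l$ in $Y$.
\end{proof}

\subsection{From paths to smooth flows}

A \emph{grid segment} is a nondegenerate horizontal or vertical segment whose endpoints have dyadic coordinates. Let $W_Y$ be the union of the open rectangles $\Int\theta^{-1}(J)$, over all grid segments $J\subset Y$. One of the coordinates of each point of $W_Y$ lies in a gap. So $W_Y$ is an open subset of $\theta^{-1}(Y)$ that is disjoint from $C\times C$.

\begin{definition}
A \emph{thread} for $Y$ is an arc $\Gamma\subset\R^2$ from $q_1$ to $q_\infty$ that passes through points $q_1,p_1,q_2,p_2,\dots$ in this order, where $p_k\in C\times C$. Away from the $p_k$ and $q_\infty$, the arc is required to be smooth and contained in $W_Y$.
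\end{definition}

The open set $W_Y$ is pinched at the points $p_k$ and $q_\infty$. We first open it up there.

\begin{lemma}\label{lem:open}
Suppose $Y$ has a thread, and let $\Pi=\{p_1,p_2,\dots,q_\infty\}$. There are a continuous surjection $\kappa\colon\R^2\to\R^2$, equal to the identity outside $(0,1)^2$, an open set $W$, and a smooth compact arc $\Gamma'\subset W$, such that
\begin{description}
\item[(i)] $\kappa^{-1}(p)$ is a closed disc for each $p\in\Pi$, and $\kappa$ is a diffeomorphism over $\R^2\setminus\Pi$;
\item[(ii)] $\theta(\kappa(W))\subset Y$, and $W$ contains no entire fiber $\kappa^{-1}(q)$ with $q\in C\times C$;
\item[(iii)] $\Gamma'$ contains points $\tilde q_k\in\kappa^{-1}(q_k)$, $1\le k\le\infty$, with $\tilde q_k\to\tilde q_\infty$.
\end{description}
\end{lemma}

\begin{proof}
Choose disjoint small discs around the $p_k$ that shrink to $q_\infty$ and contain no $q_l$. Apply Lemma \ref{lem:blowup} in all of them, starting from $\Gamma$ and $W_Y$. This gives a map $\kappa_1$, an open set $W_1$ and an arc $\Gamma_1$ through the $q_k$. Apart from its endpoint $q_\infty$, the arc $\Gamma_1$ is smooth and lies in $W_1$.

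Apply Lemma \ref{lem:blowup} once more, to $\Gamma_1$ and $W_1$ at $q_\infty$. This gives $\kappa_2$, $W$ and $\Gamma'$. Put $\kappa=\kappa_1\circ\kappa_2$. Then (i) holds. Property (ii) follows from Lemma \ref{lem:blowup}(ii), since $\Pi\subset\theta^{-1}(Y)$ and $W_Y$ misses $C\times C$. The points $\tilde q_k=\kappa^{-1}(q_k)$, $k<\infty$, lie in order on $\Gamma'$. They converge to its endpoint $\tilde q_\infty\in\kappa^{-1}(q_\infty)$.
\end{proof}

\begin{proposition}\label{prop:build}
Suppose $Y$ has a thread. Then on every closed connected smooth manifold $M$ of dimension $n\ge3$ the space $P(Y)$ is realized by a smooth flow, and by its time-one map.
\end{proposition}

\begin{proof}
We glue a repelling ball to an attracting ball and then stop the flow on a closed subset of the region between them.

\smallskip\noindent\emph{The repelling ball.}
Let $V_1\colon\R\to\R$ be a smooth function with critical set $Q_1$, such that the field $-V_1'$ points away from the midpoint in each gap, and away from $[0,1]$ outside $[0,1]$. Put $V(x_1,x_2)=V_1(x_1)+V_1(x_2)$. The flow of $-\nabla V$ has equilibria $Q$ and first integral $\theta$. Its orbits in $[0,1]^2$ generate the order of $Q$.

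Take $\kappa$, $W$ and $\Gamma'$ from Lemma \ref{lem:open}. Pull back $-\nabla V$ to $\R^2\setminus\kappa^{-1}(\Pi)$. By Lemma \ref{lem:slow} a positive multiple of this field extends by zero to a smooth field $\psi$ on $\R^2$. The zero set of $\psi$ is $\kappa^{-1}(Q)$, and $\kappa$ maps its nonconstant orbits onto those of $-\nabla V$.

On $\R^2\times\R^{n-2}$ consider the field $(p,v)\mapsto(\psi(p),v)$. Round the corners of $[-1,2]^2\times\{|v|\le1\}$. This gives a smooth ball $B_+$ such that the field points outward along $\Sigma=\partial B_+$, and $\Sigma\supset[0,1]^2\times S^{n-3}$. Every backward orbit in $B_+$ tends to a set $\kappa^{-1}(q)\times\{0\}$ with $q\in Q$. For the orbit of $(p,v)$ we have $\theta(q)=\theta(\kappa(p))$.

Let $\Delta\subset S^{n-3}$ be a closed hemisphere with center $v_0$; if $n=3$, then $\Delta=\{v_0\}$. Put
\[
K=(\theta\circ\kappa)^{-1}(Y)\times\Delta\subset\Sigma .
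\]
Over $(0,1)^2$ the map $\theta\circ\kappa$ is proper with connected fibers, so $K$ is a continuum. Thicken the arc $\Gamma'\times\{v_0\}$ to an open ball $O\subset\Sigma$ whose closure is a smooth closed ball in $W\times\Int\Delta\subset K$. Since $n\ge3$, the sphere $\partial O$ is connected. Hence $K\setminus O$ is a continuum as well.

\smallskip\noindent\emph{The attracting ball.}
Let $B_-\subset\R^n$ be a large round ball with the negative gradient field of
\[
V_-(x)=(x_1^2-1)^2+x_2^2+\dots+x_n^2 .
\]
The field points inward along $\partial B_-$. It has two sinks $b,c$ and a saddle $s$. One open hemisphere of $\partial B_-$ flows to $c$, the equator flows to $s$, and the other open hemisphere flows to $b$.

By the disc theorem there is a diffeomorphism $\Sigma\cong\partial B_-$ that carries $O$ to the first hemisphere. Use it to glue $B_+$, $\Sigma\times[0,1]$ and $B_-$, with $B_+$ attached at $t=1$ and the field $-\partial_t$ on the middle piece.

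The complement of $b$ in the resulting manifold is $B_+$ with an open collar attached, so it is diffeomorphic to $\R^n$. Identify it with the interior of a smooth ball in $M$. Let $M_0$ be the complement of this open ball, which is a continuum.

\smallskip\noindent\emph{Stopping the flow.}
Define $F\subset M$ and $\lambda\colon F\to P(Y)$ by listing the fibers:
\begin{gather*}
\lambda^{-1}(q)=\kappa^{-1}(q)\times\{0\}\subset B_+\quad(q\in Q),\\
\lambda^{-1}(z)=(K\setminus O)\times\{\tfrac12\},\qquad
\lambda^{-1}(y_k)=\{(\tilde q_k,v_0)\}\times\{\tfrac12\},\\
\lambda^{-1}(s)=\{s\},\qquad\lambda^{-1}(c)=\{c\},\qquad\lambda^{-1}(b)=M_0 .
\end{gather*}
The set $F$ is compact, and $\lambda$ is a continuous surjection with connected fibers. By Lemma \ref{lem:slow} a positive multiple of our field on $M\setminus F$ extends to a smooth field on $M$ with zero set $F$. Let $\varphi$ be its flow.

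A Lyapunov function relative to $F$ is obtained as follows. Let $\tau\in[0,\infty]$ be the time, for the field before stopping, that a point of $B_+$ needs to reach $\partial B_+$, or that a point of $B_-$ has spent since crossing $\partial B_-$. It is continuous by transversality. For a large constant $m$ put
\[
\ell=\begin{cases}
1+(1-e^{-\tau})\,\bigl(m+V(\kappa(p))-|v|^2\bigr)&\text{on }B_+,\\
t&\text{on }\Sigma\times[0,1],\\
-(1-e^{-\tau})\,(m-V_-)&\text{on }B_-,
\end{cases}
\]
and extend $\ell$ over $M_0$ by its value at $b$.

\smallskip\noindent\emph{The order.}
The nonconstant orbits that stay in $B_+$ generate the order of $Q$. Those that stay in $B_-$ give $b,c<s$. All others are pieces of the line through some $\{x\}\times[0,1]$, $x\in\Sigma$. There are three cases.
\begin{description}
\item[(a)] If $x\in O$, the line runs from $Q_Y$ to $c$. It is unbroken unless $x=(\tilde q_k,v_0)$, in which case it gives $c<y_k<q_k$.
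\item[(b)] If $x\in K\setminus O$, the line runs from $Q_Y$ to $z$. It continues to $s$ if $x\in\partial O$, and to $b$ otherwise.
\item[(c)] If $x\notin K$, the line runs from $Q$ to $b$.
\end{description}
All these pairs belong to the order of $P(Y)$.

Conversely, they generate it. Let $q\in Q$ and $p\in\kappa^{-1}(q)$. Case (c) with $x=(p,-v_0)$ gives $b<q$. If $q\in Q_Y\cap(C\times C)$, then by Lemma \ref{lem:open}(ii) we may choose $p\notin W$, and case (b) with $x=(p,v_0)$ gives $z<q$. Every element of $Q_Y$ lies above such a $q$. The remaining generating relations of Definition \ref{def:PY} have appeared above. Corollary \ref{cor:fixed} completes the proof.
\end{proof}

\section{Complexity of the realization problem}

\subsection{Continua associated with trees}

A \emph{tree} is a nonempty set $T$ of finite sequences of nonnegative integers that is closed under initial segments. It is \emph{ill-founded} if it has an infinite branch. The ill-founded trees form a complete analytic set, i.e.\ an analytic set of which every analytic set is a Borel preimage, \cite[Thm.\ 27.1]{Kechris}. The following is a version of Becker's construction that uses grid segments only.

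Put $u_k=2^{-k}$ and $u_k'=\frac34u_k$. Define dyadic intervals $I_t=[a_t,b_t]$, starting from $I_\varnothing=[0,1]$. Given $I_t$, let $c_{t,i}=b_t-2^{-i}(b_t-a_t)$ for $i\ge0$, and let $I_{tj}$ be the second quarter of $[c_{t,2j},c_{t,2j+1}]$. For $t$ of length $k$ define the following sets.
\begin{itemize}
\item The \emph{zigzag} of $t$ consists of the vertical segments $\{c_{t,i}\}\times[u'_k,u_k]$, $i\ge0$. They are joined by the horizontal segments over $[c_{t,i},c_{t,i+1}]$, placed at height $u'_k$ for even $i$ and at height $u_k$ for odd $i$. The zigzag starts at $(a_t,u_k)$.
\item The \emph{drop} of $tj$ is $\{a_{tj}\}\times[u_{k+1},u'_k]$. It joins the zigzag of $t$ to the start of the zigzag of $tj$.
\item The \emph{limit line} of $t$ is $\{b_t\}\times[0,u_k]$.
\end{itemize}
Let $G_T$ be the union of the zigzags and drops of the nodes of $T$. As a graph it is a tree, with \emph{root} $(0,1)$. Let $\Lambda_T$ be the union of the limit lines of the nodes of $T$ and the \emph{base} $[0,1]\times\{0\}$. The sets $G_T$ and $\Lambda_T$ are disjoint.

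\begin{lemma}\label{lem:tree}
$G_T\cup\Lambda_T$ is a continuum. If it contains a path from the root to the base, then $T$ is ill-founded.
\end{lemma}

\begin{proof}
Consider a convergent sequence of points on pairwise distinct segments of $G_T$ or limit lines. We claim that its limit is in $\Lambda_T$. If the heights tend to zero, the limit is on the base. Otherwise the corresponding nodes have bounded length. After passing to a subsequence they are all equal to one node $t$, or they extend $tj$ for a fixed $t\in T$ with $j\to\infty$. In both cases the limit is on the limit line of $t$.

Hence $\Lambda_T$ and $G_T\cup\Lambda_T$ are compact, and the segments of $G_T$ are locally finite outside $\Lambda_T$. The sets $G_T$ and $\Lambda_T$ are connected, and the first zigzag accumulates on $\Lambda_T$. So the union is a continuum.

Given a path from the root to the base, choose an arc $\gamma$ with the same property. Let $\gamma(\tau)$ be its first point in $\Lambda_T$, and suppose that this point has positive height. Choose a horizontal strip around that height which is bounded away from the base and contains at most one of the heights $u_k,u'_k$. Each path component of the part of $G_T$ in the strip lies in finitely many segments. Just before time $\tau$ the arc stays in one such component. Hence $\gamma(\tau)\in G_T$, a contradiction.

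So $\gamma|_{[0,\tau)}$ is an injective path in the tree $G_T$ that starts at the root and whose height tends to zero. It passes through the drops of an increasing sequence of nodes, and these form a branch.
\end{proof}

Fix closed squares $B_k\subset(0,1)^2$, $k\ge1$, with dyadic corners and sides of length a power of two. Choose them so that they converge to $r_\infty$ and each lies strictly below the previous one. Let $r_k$ be the upper left corner of $B_k$.

Place a scaled copy of $G_T\cup\Lambda_T$ in each $B_k$, with its root at $r_k$. Join the lower left corner of $B_k$ to $r_{k+1}$ by an arc $J_k$ of grid segments that goes down, across if necessary, and down. The union of the copies, the arcs $J_k$ and the point $r_\infty$ is a continuum $Y_T$.

\begin{proposition}\label{prop:dichotomy}
If $T$ is ill-founded, then $P(Y_T)$ is realized by a smooth flow and by a smooth diffeomorphism on every closed connected smooth manifold of dimension at least three. Otherwise it is realized by no flow and no homeomorphism on any locally connected compact metric space.
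\end{proposition}

\begin{proof}
An arc in $Y_T$ from $r_k$ to $r_l$, $k<l$, contains an arc from the root to the base of the $k$-th copy. The second statement therefore follows from Proposition \ref{prop:paths} and Lemma \ref{lem:tree}. For the first it suffices, by Proposition \ref{prop:build}, to find a thread.

A branch $(t_m)$ of $T$ gives a ray of grid segments in the $k$-th copy. The ray starts at $r_k$ and converges from above to an interior point of the base. The first coordinate of that point is not dyadic, because $\bigcap_m I_{t_m}$ lies in the interior of basic dyadic intervals of arbitrarily small length.

Lift the ray as follows: replace each vertex $r$ by the center of $\theta^{-1}(r)$, and join consecutive centers by segments. The lift is a ray in $W_{Y_T}$ that starts at $q_k$. Its first coordinate converges to a point of $C$. Its second coordinate converges to the upper endpoint of the gap that $\theta_1$ maps to the height of the base. So the lift converges to a point $p_k\in C\times C$.

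From $p_k$ go vertically down to the middle of this gap. Then follow the lift of the base to the left, and the lift of $J_k$ to $q_{k+1}$. Apart from $p_k$, this continuation lies in $W_{Y_T}$. Concatenate these arcs for all $k$, add the limit point $q_\infty$, and round the corners inside $W_{Y_T}$. There is no corner at the points $q_k$, so the result is a thread.
\end{proof}

\subsection{Attractor lattices form a complete analytic set}

\begin{theorem}\label{thm:analytic}
Let $M$ be a closed connected smooth manifold with $\dim M\ge3$. Let $\mathcal S$ be the class of all flows, homeomorphisms, smooth flows or smooth diffeomorphisms on $M$. Then
\[
\mathcal A=\{\sL\in\mathcal L\mid\sL\cong\Att(\varphi)\text{ for some }\varphi\in\mathcal S\}
\]
is a complete analytic set. Moreover, every Borel set containing $\mathcal A$ contains a lattice that is not the attractor lattice of any flow or homeomorphism on a locally connected compact metric space.
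\end{theorem}

\begin{proof}
\emph{The set $\mathcal A$ is analytic.} Each class $\mathcal S$ is a Polish space in its usual topology. Let $\mathcal U$ be a countable base of open sets of $M$ that contains $\varnothing$ and is closed under finite unions. Every attractor has an attracting neighborhood in $\mathcal U$.

A set $U\in\mathcal U$ is attracting if and only if, for some integer $\tau>0$, we have $\varphi^t(\cl U)\subset U$ for all times $t\in[\tau,2\tau]$. For attracting $U$ and $U'$, the inclusion $\omega(U)\subset\omega(U')$ holds if and only if $\varphi^t(\cl U)\subset U'$ for some integer $t>0$. Both conditions are open in $\varphi$.

Now $\sL\cong\Att(\varphi)$ if and only if there is a sequence $(U_i)\in\mathcal U^\N$ of attracting neighborhoods with two properties. First, $i\le_\sL j$ exactly when $\omega(U_i)\subset\omega(U_j)$. Second, every attracting $U\in\mathcal U$ has $\omega(U)=\omega(U_i)$ for some $i$. This is a Borel condition on $(\sL,\varphi,(U_i))$, and $\mathcal A$ is the projection of the set it defines.

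\smallskip\noindent\emph{The set $\mathcal A$ is complete.} All $P(Y_T)$ have the same underlying topological space, which has countably many clopen sets $D$. Of the generating relations only $z<q$, $q\in Q_{Y_T}$, depends on $T$. Hence $D$ is a down-set of $P(Y_T)$ if and only if it satisfies conditions that do not involve $T$, together with
\[
z\in D\quad\text{or}\quad Y_T\cap\theta(D\cap Q)=\varnothing .
\]
The set $Y_T$ is a union of fixed pieces and of pieces indexed by the nodes of $T$. So the condition that $Y_T$ meet a given open set is open in $T$. Since $Y_T$ is compact, the condition that it meet a given compact set is then Borel.

List the clopen down-sets of $P(Y_T)$ in the order of a fixed enumeration of all clopen sets. There are infinitely many, so this defines a Borel map $T\mapsto\sL_T\in\mathcal L$ with $\sL_T\cong\sO(P(Y_T))$. By Proposition \ref{prop:dichotomy}, $\sL_T\in\mathcal A$ if and only if $T$ is ill-founded.

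Finally, let $\mathcal B\supset\mathcal A$ be Borel. The set $\{T\mid\sL_T\in\mathcal B\}$ is Borel and contains all ill-founded trees. It must therefore also contain a well-founded tree. Proposition \ref{prop:dichotomy} gives the last statement.
\end{proof}

\subsection{Examples and discussion}

\begin{example}
For $T=\{\varnothing\}$ the continuum $Y_T$ is a chain of $\sin(1/x)$-curves. The space $P(Y_T)$ is then an explicit metrizable Priestley space that is realized on no closed manifold. After a least and a greatest element are adjoined, it is realized by a smooth flow on every closed connected manifold of dimension at least four.
\end{example}

The proof of Proposition \ref{prop:paths} uses limit sets in both time directions, and it uses that $P(Y)$ has no greatest element. Theorem \ref{thm:analytic} therefore does not decide the corresponding question for noninvertible maps, or for dissipative flows on $\R^n$. It also leaves open the case of surfaces.

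Theorem \ref{thm:three} shows that flows in dimension four have more attractor lattices than flows in dimension three. We do not know whether the class of attractor lattices keeps growing with the dimension, or whether one dimension realizes all of them.

\appendix
\section{Time changes and blow-ups}

The first lemma is classical.

\begin{lemma}\label{lem:slow}
Let $F$ be a closed subset of a manifold $M$, and let $\psi$ be a smooth vector field on $M\setminus F$. There is a smooth function $\rho\ge0$ on $M$ with zero set $F$ such that $\rho\psi$, extended by zero, is smooth on $M$.
\end{lemma}

\begin{proof}
Choose smooth functions $\rho_i\ge0$ with compact support in $M\setminus F$ such that the sets $\{\rho_i>0\}$ cover $M\setminus F$. Put $\rho=\sum_i\varepsilon_i\rho_i$, where $\varepsilon_i>0$ is so small that $\varepsilon_i\rho_i$ and $\varepsilon_i\rho_i\psi$ have $C^i$-norm at most $2^{-i}$.
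\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\Gamma\subset\R^2$ be an arc, $p\in\Gamma$, $N$ a neighborhood of $p$, and $W\subset\R^2\setminus\{p\}$ an open set. Suppose that $(\Gamma\cap N)\setminus\{p\}$ is smooth and contained in $W$. Then there are a continuous map $\kappa\colon\R^2\to\R^2$, equal to the identity outside $N$, an open set $W'$ and an arc $\Gamma'$, such that
\begin{description}
\item[(i)] $E=\kappa^{-1}(p)$ is a closed disc, and $\kappa\colon\R^2\setminus E\to\R^2\setminus\{p\}$ is a diffeomorphism;
\item[(ii)] $\kappa^{-1}(W)\subset W'\subset\kappa^{-1}(W)\cup E$ and $E\not\subset W'$;
\item[(iii)] $\Gamma'\setminus E=\kappa^{-1}(\Gamma\setminus\{p\})$, the arc $\Gamma'$ is smooth near $E$, and $\Gamma'\cap E\subset W'$.
\end{description}
\end{lemma}

\begin{proof}
Near $p$ the set $\Gamma\setminus\{p\}$ consists of one or two disjoint smooth rays, properly embedded in the punctured plane. Such rays are unknotted: by the Schoenflies theorem, cutting a small punctured disc along them leaves half-infinite strips. Hence there is a diffeomorphism of $\R^2\setminus\{p\}$, equal to the identity outside a small disc in $N$, after which the rays are radial near $p$, and opposite if there are two. It extends to a homeomorphism that fixes $p$.

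For small $r>0$ the set $W$ now contains the points at distance $r$ from $p$ whose angle with one of the rays is less than $\delta(r)$, for some smooth function $\delta>0$. Apply a second diffeomorphism that preserves the radius, fixes the rays, and is the identity outside a small disc. Choose it to stretch these angles on each small circle. After this change $W$ contains, near $p$, the sectors of half-angle $\pi/4$ around the rays.

In the new coordinates let $\kappa$ collapse a small round disc $E$ radially to $p$. Let $W'$ be the union of $\kappa^{-1}(W)$, the interior of $E$, and the open arcs of $\partial E$ that lie in the sectors. This set is open, and it misses part of $\partial E$. Let $\Gamma'$ be the closure of $\kappa^{-1}(\Gamma\setminus\{p\})$, together with a diameter of $E$ if there are two rays.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Akin} E. Akin, \emph{The General Topology of Dynamical Systems}, Amer. Math. Soc., 1993.
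\bibitem{Becker} H. Becker, Descriptive set theoretic phenomena in analysis and topology, in \emph{Set Theory of the Continuum}, MSRI Publ. 26, Springer, 1992, 1--25.
\bibitem{CO} W.C. Chewning and R.S. Owen, Local sections of flows on manifolds, \emph{Proc. Amer. Math. Soc.} 49 (1975), 71--77.
\bibitem{CDF} P. Cintioli, A. Della Corte and M. Farotti, On linearly ordered sets of chain components, arXiv:2507.21798.
\bibitem{Conley} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS 38, Amer. Math. Soc., 1978.
\bibitem{DP} B.A. Davey and H.A. Priestley, \emph{Introduction to Lattices and Order}, 2nd ed., Cambridge Univ. Press, 2002.
\bibitem{Dold} A. Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.
\bibitem{FG} M. Foreman and A. Gorodetski, Anti-classification results for smooth dynamical systems, arXiv:2206.09322.
\bibitem{GS} B. G\"unther and J. Segal, Every attractor of a flow on a manifold has the shape of a finite polyhedron, \emph{Proc. Amer. Math. Soc.} 119 (1993), 321--329.
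\bibitem{Iak} I. Iakovoglou, On the realisability of Smale orders, arXiv:2004.01222.
\bibitem{KMV1} W.D. Kalies, K. Mischaikow and R.C.A.M. Vandervorst, Lattice structures for attractors I, arXiv:1307.1737.
\bibitem{KMV3} W.D. Kalies, K. Mischaikow and R.C.A.M. Vandervorst, Lattice structures for attractors III, arXiv:1911.09382.
\bibitem{KV} W.D. Kalies and R.C.A.M. Vandervorst, Priestley duality and representations of recurrent dynamics, arXiv:2407.14359.
\bibitem{Kechris} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{MH} M. Morse and G.A. Hedlund, Symbolic dynamics II. Sturmian trajectories, \emph{Amer. J. Math.} 62 (1940), 1--42.
\bibitem{Sinden} F.W. Sinden, Topology of thin film RC circuits, \emph{Bell System Tech. J.} 45 (1966), 1639--1662.
\bibitem{Smale2} S. Smale, Diffeomorphisms of the 2-sphere, \emph{Proc. Amer. Math. Soc.} 10 (1959), 621--626.
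\bibitem{Smale} S. Smale, Differentiable dynamical systems, \emph{Bull. Amer. Math. Soc.} 73 (1967), 747--817.
\end{thebibliography}

\end{document}
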